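\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\ides}{\operatorname{ides}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ht}{\widetilde{H}}

\title{A direct proof of the Square Paths Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Loehr and Warrington (2007) conjectured that $(-1)^{n-1}\nabla p_n$ enumerates labeled square paths. Sergel (2016) deduced their formula from the Compositional Shuffle Theorem of Carlsson and Mellit (2015).

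We give a short proof which uses no form of the Shuffle Theorem. An insertion argument shows that the square paths enumerator is, up to a scalar, one power sum coefficient of a series in two alphabets. This series is $\nabla$ of the Cauchy kernel, an identity of Carlsson and Mellit (2020) which we prove with one sign-reversing involution. The only properties of the Macdonald basis that we need are triangularity and the Cauchy identity.
\end{abstract}


\section{Introduction}

The subject of this paper is the combinatorial formula for $\nabla p_n$ conjectured by Loehr and Warrington \citep{LW} and proved by Sergel \citep{Sergel}. The operator $\nabla$ of Bergeron and Garsia \citep{BG} acts on the modified Macdonald polynomials by
$$
\nabla \Ht_\mu = T_\mu \Ht_\mu, \qquad T_\mu = \prod_i q^{\binom{\mu_i}{2}} \, t^{(i-1)\mu_i}.
$$

Sergel's proof compares square paths with parking functions, using schedules \citep{HL}, a lemma on partitions, and a factorization due to Hicks \citep{Hicks}. The link with $\nabla$ is then supplied by the Compositional Shuffle Theorem \citep{CMshuffle}, whose proof is long, and by two identities for the functions $E_{n,k}$ \citep{CL,GH,HMZ}. The extensions to decorated paths by Iraci and Vanden Wyngaerd \citep{IVW} and to rectangles by Qiu and Zhang \citep{QZ} also reduce to a refined shuffle statement. Our proof reaches $\nabla p_n$ without passing through parking functions or the $E_{n,k}$.

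A \emph{square path} goes from $(0,0)$ to $(n,n)$ by North and East steps, the last of which is East. It becomes a \emph{preference function} when the cars $1,\dots,n$ are placed in the cells to the right of its North steps, increasing up each column. Let $c_i$ be the car in the $i$-th row from the bottom, and say that it lies in the diagonal $y=x+d_i$. In these coordinates the requirements are
\begin{equation} \label{eq:path}
d_1 \leq 0 \leq d_n, \qquad d_{i+1} \leq d_i+1, \qquad c_{i+1}>c_i \ \text{ whenever } \ d_{i+1}=d_i+1.
\end{equation}

The \emph{deviation} of a preference function $P$ is $l(P)=-\min_i d_i$, and $\area(P)=\sum_i (d_i+l(P))$. Parking functions are the preference functions of deviation $0$. The statistic $\dinv(P)$ is the number of $i$ with $d_i<0$ plus the number of \emph{dinv pairs}, which are the pairs $i<j$ with
$$
d_i=d_j \text{ and } c_i<c_j, \qquad \text{or} \qquad d_i=d_j+1 \text{ and } c_i>c_j.
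$$
The \emph{word} of $P$ lists the cars by decreasing $d_i$, with ties broken by decreasing $i$. The set $\ides(P)$ consists of those $a$ which come after $a+1$ in the word. For example, $d=(-1,0,1,0)$ and $c=(2,3,4,1)$ give deviation $1$, $\area=4$, $\dinv=2$, word $4\,1\,3\,2$, and $\ides=\{2,3\}$.

For $S \subseteq \{1,\dots,n-1\}$, Gessel's function $Q_S$ \citep{Gessel} is the sum of $x_{a_1}\cdots x_{a_n}$ over all $a_1 \leq \dots \leq a_n$ with $a_i<a_{i+1}$ for $i \in S$. Summing over all preference functions on $n$ cars, set
$$
\Sq_n = \sum_{P} t^{\area(P)} q^{\dinv(P)} Q_{\ides(P)}.
$$

\begin{theorem}[Sergel] \label{thm:main}
For all $n \geq 1$, we have $(-1)^{n-1}\nabla p_n = \Sq_n$.
\end{theorem}

In Section \ref{sec:ranks}, we write $\Sq_n$ as a sum of products. The insertion used there comes from Haglund and Loehr \citep{HL} and Sergel \citep{Sergel}, and versions with repeated cars appear in \citep{HS,IVW}. We arrange the induction so that no comparison of schedules is needed. In Section \ref{sec:colors}, we find the same products as power sum coefficients of a series $K[X,Y]$ which is unchanged when $X$ and $Y$ are exchanged. In Section \ref{sec:nabla}, we show that $K$ is $\nabla$ of the Cauchy kernel, and Theorem \ref{thm:main} follows.

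This formula for $K$ is, up to conventions, the case $k=1$ of Carlsson and Mellit's formula for $\nabla^k$ \citep[Theorem A]{CMnabla}, from which they derived the Shuffle Theorem. We prove it in full. The plan of combining symmetry with triangularity is theirs, and the use of an involution on signed letters goes back to Haglund, Haiman, and Loehr \citep{HHL}. Those papers establish triangularity in dominance order. We need only lexicographic order, so we can cancel one variable at a time. Our contributions are this shortcut (Lemma \ref{lem:top}) and the observation that $\Sq_n$ can be read off from $K$.

Apart from basic symmetric function theory and plethystic notation, we quote only the rule for a negative letter (Lemma \ref{lem:neg}) and the two defining properties \eqref{eq:tri} and \eqref{eq:cauchy} of the Macdonald basis.


\section{Ranks for preference functions} \label{sec:ranks}

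In this section we work in the variables $x_1,\dots,x_N$, where $N$ is arbitrary. A \emph{labeled path} is a pair $(d,c)$ satisfying \eqref{eq:path} with cars in $\{1,\dots,N\}$, now possibly repeated. Then
\begin{equation} \label{eq:words}
\Sq_n = \sum_{\text{labeled paths } P} t^{\area(P)} q^{\dinv(P)} x_{c_1}\cdots x_{c_n}.
\end{equation}
This is the usual standardization. Each inequality between cars in \eqref{eq:path} or in a dinv pair says that two given positions form an inversion of the word. Renumbering the cars $1,\dots,n$ in increasing order, with equal cars taken in the order of the word, preserves inversions. The labeled paths which become a given preference function $P$ contribute the monomials of $Q_{\ides(P)}$.

Give car $a$ at \emph{height} $m \geq 0$ the \emph{rank} $r=Nm+N-a$ and the weight $\wt(r)=t^m x_a$. Every nonnegative integer is the rank of exactly one pair $(m,a)$. Two ranks are \emph{near} if they differ by less than $N$. For a multi-set of ranks $R=\{r_1 \leq \dots \leq r_n\}$, let $b_j$ be the number of $i<j$ with $r_i$ near $r_j$. With $[k]_q=(1-q^k)/(1-q)$, set
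$$
\wt(R)=\prod_{j=1}^n \wt(r_j), \qquad \Pi(R)=\prod_{j=2}^n [b_j]_q, \qquad \aut(R)=\prod_{r} [\text{multiplicity of $r$ in $R$}]_q! \, .
$$

\begin{theorem} \label{thm:count}
Summing over all multi-sets of $n$ ranks,
$$
\Sq_n = (1-t^n) \, [n]_q \sum_R \frac{\wt(R) \, \Pi(R)}{\aut(R)}.
$$
\end{theorem}

For $l \geq 0$, call a sequence of ranks $w=(w_1,\dots,w_n)$ \emph{$l$-admissible} if
\begin{equation} \label{eq:adm}
w_1<N(l+1), \qquad w_n \geq Nl, \qquad w_{i+1}<w_i+N \ \text{ for all } i<n.
\end{equation}
Let $\inv(w)$ be the number of pairs $i<j$ with $0<w_i-w_j<N$.

\begin{lemma} \label{lem:insert}
Suppose $R$ has $\rho_l$ elements of height $l$. Summing over the $l$-admissible arrangements of $R$,
$$
\aut(R) \sum_w q^{\inv(w)} = [\rho_l]_q \, \Pi(R).
$$
\end{lemma}

For example, take $N=4$, $l=1$, and $R=\{2,5,7,8\}$. Then $\rho_1=2$ and $(b_j)=(0,1,1,2)$. The admissible arrangements $2578$, $2587$, $7258$, $7825$ contribute $1+q+q+q^2=[2]_q[2]_q$.

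\begin{proof}
Treat $r_1,\dots,r_n$ as distinct symbols, and count an inversion whenever two near symbols appear with the larger index first. This absorbs the factor $\aut(R)$. Call the resulting sum $A(R)$.

The heights in an admissible sequence start at most $l$, end at least $l$, and rise by at most one at each step. So $A(R)=0$ if $\rho_l=0$. If $\rho_l=n$, then every arrangement is admissible and all symbols are near, so $A(R)=[n]_q!=[n]_q\Pi(R)$. Otherwise $n \geq 2$ and one of the following two cases applies. In each we remove a symbol without changing $\rho_l$, and the lemma follows by induction on $n$.

Suppose $r_n$ has height greater than $l$. Then it cannot come first, and it directly follows a symbol $u$ near it. Deleting $r_n$ preserves \eqref{eq:adm}, since every symbol is less than $u+N$ and $u>r_n-N \geq Nl$. Conversely, $r_n$ may be inserted directly after any of the $b_n$ symbols near it. From right to left, these choices create $0,1,\dots,b_n-1$ inversions. Hence $A(R)=[b_n]_q A(R \setminus r_n)$, and $\Pi$ satisfies the same recursion.

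Suppose $r_1$ has height less than $l$, and let $r_2,\dots,r_{k+1}$ be the symbols near it. Then $r_1$ cannot come last, and it directly precedes one of these $k$ symbols, say $v$. Deleting $r_1$ preserves \eqref{eq:adm}, since $r_1$ is minimal and $v<r_1+N<N(l+1)$. Conversely, all $k$ insertions are allowed, and from left to right they create $0,1,\dots,k-1$ inversions. Hence $A(R)=[k]_q A(R \setminus r_1)$. Again $\Pi$ satisfies the same recursion. Indeed, if $k=0$ then $b_2=0$ and $\Pi(R)=0$. If $k>0$, then $r_2,\dots,r_{k+1}$ contribute $[k]_q!$ to $\Pi(R)$ and $[k-1]_q!$ to $\Pi(R \setminus r_1)$, and the other factors agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Given a labeled path $P$ and any integer $l \geq l(P)$, let $w_i$ be the rank of car $c_i$ at height $d_i+l$. Since $w_i-w_j=N(d_i-d_j)-(c_i-c_j)$, the conditions \eqref{eq:path} become \eqref{eq:adm}, and the dinv pairs become the pairs counted by $\inv(w)$. Thus the pairs $(P,l)$ are in bijection with the pairs $(w,l)$ in which $w$ is $l$-admissible. If $R$ is the multi-set of entries of $w$, then
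$$
\wt(R)=t^{\area(P)+n(l-l(P))}x_{c_1}\cdots x_{c_n}, \qquad \dinv(P)=\inv(w)+\rho_0+\dots+\rho_{l-1}.
$$
Summing over all pairs and applying \eqref{eq:words} and Lemma \ref{lem:insert} gives
$$
\frac{\Sq_n}{1-t^n} = \sum_R \frac{\wt(R) \, \Pi(R)}{\aut(R)} \sum_{l \geq 0} q^{\rho_0+\dots+\rho_{l-1}}[\rho_l]_q.
$$
The inner sum is $[n]_q$.
\end{proof}

Sergel's refined comparison with parking functions also follows, although we will not need it.

\begin{corollary}[Sergel]
Prescribe the set of cars in each diagonal, counting up from the lowest occupied one, and suppose the lowest set has $k$ cars. The part of $\Sq_n$ coming from these preference functions is $[n]_q/[k]_q$ times the part coming from the parking functions among them.
\end{corollary}

\begin{proof}
Take $l=l(P)$ above, which amounts to requiring $\rho_0>0$. Whether a labeled path standardizes to one of these preference functions depends only on $R$. Each such $R$ has $\rho_0=k$. Its inner sum is $[n]_q$, and the term $l=0$ is $[k]_q$.
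\end{proof}


\section{Coloring ranks} \label{sec:colors}

In this section we build the series $K$. We will twice use the following standard rule, the case of one negative letter of the superization formula in \citep[Section 2.4]{HHLRU} and \citep[Section 4]{HHL}.

\begin{lemma} \label{lem:neg}
Let $F=\sum_u \kappa(u) \, x_{u_1}\cdots x_{u_n}$, summed over all words of $n$ positive integers, where $\kappa(u)$ depends only on the inversion set $\{(i,j): i<j, \ u_i>u_j\}$. Suppose $F$ is symmetric. Then $F[x_1+\dots+x_{N-1}-x_N]$ is the same sum over words in $\{1,\dots,N\}$, except that the letter $N$ has weight $-x_N$ and every pair of $N$'s is regarded as an inversion.
\end{lemma}

A graph $G$ on $\{1,\dots,n\}$ is a \emph{Dyck graph} if, for every edge $i<j$, the vertices $i,i+1,\dots,j$ form a clique. Induced subgraphs of Dyck graphs are Dyck graphs. Let $b_j$ be the number of neighbors of $j$ which are smaller than $j$. For a coloring $f$ of the vertices by positive integers, let $\asc(f)$ be the number of \emph{ascents}, that is, edges $i<j$ with $f(i)<f(j)$. Set
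$$
L_G[Y]=\sum_f q^{\asc(f)} y_{f(1)}\cdots y_{f(n)}.
$$

This is a unicellular LLT polynomial \citep{LLT}, and the properties below are known. The proof of (a) is from the appendix of \citep{HHL}, part (d) is from \citep{CMshuffle}, and (c) corresponds under (d) to a formula of Shareshian and Wachs \citep{SW}.

\begin{lemma} \label{lem:llt}
Let $G$ be a Dyck graph on $n \geq 1$ vertices.
\begin{enumerate}
\item[(a)] $L_G$ is symmetric.
\item[(b)] $L_G[u-v]=\prod_{j=1}^n (u-q^{b_j}v)$.
\item[(c)] The coefficient of $p_n$ in the power sum expansion of $L_G$ is $\frac1n \prod_{j=2}^n (1-q^{b_j})$.
\item[(d)] $L_G[(q-1)Y]=(q-1)^n \sum_f q^{\asc(f)} y_{f(1)}\cdots y_{f(n)}$, summed over proper colorings only.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) To exchange $y_k$ and $y_{k+1}$, fix the vertices of every other color. This reduces the claim to the case of two colors $1,2$, where we induct on the number of edges. With no edges the sum is $(y_1+y_2)^n$. Otherwise choose an edge $i<j$ with $j-i$ maximal. Removing this edge leaves a Dyck graph $G'$, and removing its endpoints leaves a Dyck graph $G''$. The edge is an ascent only if $f(i)=1$ and $f(j)=2$. In that case each vertex between $i$ and $j$ forms exactly one ascent with them, and the other vertices form none. So in two variables
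$$
L_G=L_{G'}+(q-1)\,q^{j-i-1} y_1y_2 \, L_{G''},
$$
which is symmetric.

(b) Ascents are inversions of the word $f(n)\cdots f(1)$, so Lemma \ref{lem:neg} applies with $N=2$. Color $1$ has weight $u$, color $2$ has weight $-v$, and an edge $i<j$ now counts exactly when $f(j)=2$. The sum therefore factors over the vertices.

(c) Since $p_\lambda[1-v]=\prod_i(1-v^{\lambda_i})$, the value of $L_G[1-v]/(1-v)$ at $v=1$ is $n$ times the desired coefficient. Now use (b) and $b_1=0$.

(d) Split the colors into consecutive blocks $Y_1,Y_2,\dots$, and record the block of each vertex by a coloring $f$. If $G_k$ is the subgraph induced on $f^{-1}(k)$, then
$$
L_G[Y_1+Y_2+\cdots]=\sum_f q^{\asc(f)} \prod_k L_{G_k}[Y_k].
$$
By (a) we may substitute $Y_k=qy_k-y_k$ and apply (b). If $G_k$ has an edge, its first nonzero $b_j$ equals $1$, so its factor vanishes. Otherwise each of its vertices contributes $(q-1)y_k$.
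\end{proof}

A multi-set of ranks $R$ gives a Dyck graph $G(R)$, in which $i$ and $j$ are adjacent when $r_i$ and $r_j$ are near. The two meanings of $b_j$ then agree. Summing over all multi-sets of $n$ ranks, define
\begin{equation} \label{eq:K}
K[X,Y]=\frac{1}{(1-q)^n}\sum_R \frac{\wt(R)}{\aut(R)} \, L_{G(R)}[Y].
\end{equation}
The order and nearness of two pairs $(m,a)$ do not depend on $N$, so $K$ makes sense in infinitely many variables $x_a$. From now on our scalars are Laurent series in $t$ over $\mathbb{Q}(q)$.

\begin{lemma} \label{lem:swap}
$K[X,Y]=K[Y,X]$. In particular, $K$ is a symmetric function in each alphabet.
\end{lemma}

\begin{proof}
A coloring of $G(R)$ determines a multi-set $U$ of triples $(m,a,k)$, recording height, car, and color. The colorings with a given $U$ differ by rearranging colors among equal ranks. Counting them by the ascents among equal ranks gives a product of $q$-multinomial coefficients, namely $\aut(R)/\aut(U)$, where $\aut(U)$ is the product of the $q$-factorials of the multiplicities in $U$. The remaining ascents are the pairs $\{(m,a,k),(m',a',k')\}$ in $U$ with
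$$
m'=m \text{ and } (a-a')(k-k')<0, \qquad \text{or} \qquad m'=m+1, \ a<a', \text{ and } k<k'.
$$
If there are $e(U)$ such pairs, then
\begin{equation} \label{eq:triples}
(1-q)^n K[X,Y]=\sum_U \frac{q^{e(U)}}{\aut(U)} \prod_{(m,a,k) \in U} t^m x_a y_k.
\end{equation}
Cars and colors play the same role in this sum. The last claim follows from Lemma \ref{lem:llt}(a).
\end{proof}


\section{Recognizing $\nabla$} \label{sec:nabla}

Let $M=(1-q)(1-t)$. The $\Ht_\mu$ with $\mu \vdash n$ form a basis of the symmetric functions of degree $n$, and they satisfy
\begin{gather}
\Ht_\mu[(t-1)X] \in \operatorname{span}\{ s_\nu : \nu \leq \mu \text{ in dominance order} \}, \label{eq:tri} \\
e_n[XY/M]=\sum_{\mu \vdash n} \gamma_\mu \, \Ht_\mu[X] \, \Ht_\mu[Y] \quad \text{for some nonzero } \gamma_\mu \in \mathbb{Q}(q,t). \label{eq:cauchy}
\end{gather}
These are Macdonald's triangularity and orthogonality \citep[Chapter VI]{Mac} in modified form; see \citep[Chapter 2]{Hagbook}. The first is often written with $-X$ in place of $X$, which conjugates the partitions.

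\begin{theorem}[Carlsson-Mellit] \label{thm:kernel}
With $\nabla$ acting on the alphabet $X$, we have $K[X,Y]=\nabla e_n[XY/M]$.
\end{theorem}

The proof rests on one leading term computation. Say that a rank $r$ \emph{attacks} a rank $s$ if $r<s<r+N$. A \emph{chain} is a set of ranks none of which attacks another. For a tuple of chains $C=(C_1,\dots,C_\ell)$, let $\asc(C)$ be the number of attacks by an element of one chain on an element of a later chain. For $\lambda \vdash n$ with $\ell$ parts, set
$$
F_\lambda[X]=\sum_{C \,:\, |C_k|=\lambda_k} q^{\asc(C)} \wt(C_1)\cdots\wt(C_\ell),
$$
and let $F_\emptyset=1$. By Lemma \ref{lem:llt}(d), replacing $Y$ by $(q-1)Y$ multiplies the right side of \eqref{eq:triples} by $(q-1)^n$ and restricts it to proper colorings. These have $\aut(U)=1$, and their color classes are arbitrary chains. Hence
\begin{equation} \label{eq:F}
(-1)^n F_\lambda[X] \ \text{ is the coefficient of } y_1^{\lambda_1}\cdots y_\ell^{\lambda_\ell} \text{ in } K[X,(q-1)Y].
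\end{equation}
In particular, $F_\lambda$ is symmetric.

\begin{lemma} \label{lem:top}
Let $\lambda \vdash n$ have $\ell$ parts, and let $\hat\lambda$ be $\lambda$ with its first column removed. Then
$$
F_\lambda[X+(t-1)z]=(-z)^\ell \, q^{\binom{\ell}{2}} \, t^{n-\ell} \, F_{\hat\lambda}[X] + (\text{lower powers of } z).
$$
\end{lemma}

For example, $F_{11}=(m_2+(1+q+t-qt)m_{11})/(1-t)^2$, and $F_{11}[(t-1)z]=qz^2$.

\begin{proof}
A chain has at most one element of each height. Fix the heights used by each chain, and read the cars by decreasing height, going from $C_1$ to $C_\ell$ within each height. An element attacks one at the next height up, or one at its own height in a later chain, exactly when their cars form an inversion of this word. These are the only attacks that matter for the chain condition and for $\asc$. So Lemma \ref{lem:neg} applies to $F_\lambda$.

Take $N$ large, $X=x_2+\dots+x_{N-1}$, $x_1=tz$, and $x_N=z$. The ranks of car $N$ are the multiples of $N$. Thus $F_\lambda[X+tz-z]$ is the same sum over tuples of chains, with the following changes.
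\begin{itemize}
\item Rank $Nm-1$ (car $1$ at height $m-1$) has weight $t^mz$, and rank $Nm$ has weight $-t^mz$.
\item If $r$ is a multiple of $N$, then $r$ attacks every $s$ with $r \leq s \leq r+N$.
\end{itemize}
Call $Nm-1$ and $Nm$ the \emph{special ranks of level $m$}. At level $0$ there is only the rank $0$. For $m \geq 1$ the two special ranks have opposite weights, and they compare as follows.
$$
\begin{array}{c|c|c}
\text{rank} & \text{attacks} & \text{is attacked by} \\ \hline
Nm-1 & Nm,\dots,N(m+1)-2 & N(m-1),\dots,Nm-2 \\
Nm & Nm,\dots,N(m+1) & N(m-1),\dots,Nm
\end{array}
$$
Their targets differ only by the special ranks of level $m+1$, and their attackers differ only by the special ranks of level $m$.

Suppose $C$ contains a special rank of positive level. Let $m$ be the highest such level, and let $C_k$ be the first chain with a special rank of level $m$. It has only one, because $Nm-1$ attacks $Nm$. Replace this rank by the other special rank of level $m$. No special rank of level $m+1$ occurs in $C$, and no other special rank of level $m$ occurs in $C_1,\dots,C_k$. So by the table, $C_k$ is still a chain and $\asc(C)$ is unchanged. Since $m$ and $k$ are also unchanged, this is a sign-reversing involution.

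In the surviving tuples the only special rank is $0$. Their degree in $z$ is therefore at most $\ell$, with equality exactly when every chain contains $0$. In that case the zeros contribute $(-z)^\ell q^{\binom{\ell}{2}}$. All other ranks exceed $N$, so no attack involves both one of them and a zero. Deleting the zeros and subtracting $N$ from the other ranks removes a factor $t^{n-\ell}$, and leaves an arbitrary tuple counted by $F_{\hat\lambda}[X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By Lemma \ref{lem:swap} and \eqref{eq:cauchy}, there is a unique linear operator $D$ on symmetric functions of degree $n$ in $X$ such that
\begin{equation} \label{eq:D}
K[X,Y]=D\, e_n[XY/M]=\sum_{\mu \vdash n} \gamma_\mu \, (D\Ht_\mu)[X] \, \Ht_\mu[Y].
\end{equation}
We must show that $D=\nabla$. Let $g_\mu=e_{\mu'}[X/(t-1)]$. Replacing $Y$ by $(q-1)Y$ turns $e_n[XY/M]$ into $e_n[XY/(t-1)]=\sum_\mu g_\mu \, m_{\mu'}[Y]$. So \eqref{eq:F} gives $Dg_\mu=(-1)^nF_{\mu'}$.

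Order monomials and partitions lexicographically. The columns of $\mu'$ have lengths $\mu_1,\mu_2,\dots$. Applying Lemma \ref{lem:top} with $z=x_1,x_2,\dots$ in turn, we find that the leading term of $(Dg_\mu)[(t-1)X]$ is
$$
\prod_i q^{\binom{\mu_i}{2}} \, t^{\mu_{i+1}+\mu_{i+2}+\cdots} \, x_i^{\mu_i} = T_\mu \, x^\mu.
$$
The leading term of $g_\mu[(t-1)X]=e_{\mu'}$ is $x^\mu$. Hence $Dg_\mu-T_\mu g_\mu$ is a combination of the $g_\nu$ with $\nu<\mu$.

Lexicographic order refines dominance order, so by \eqref{eq:tri} the sets $\{g_\nu : \nu \leq \mu\}$ and $\{\Ht_\nu : \nu \leq \mu\}$ span the same space for every $\mu$. Therefore $D\Ht_\mu-T_\mu\Ht_\mu$ is a combination of the $\Ht_\nu$ with $\nu<\mu$. By \eqref{eq:D}, the matrix of coefficients of $K$ in the basis $\Ht_\nu[X]\Ht_\mu[Y]$ is triangular. By Lemma \ref{lem:swap} it is symmetric. So it is diagonal, and $D\Ht_\mu=T_\mu\Ht_\mu$.
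\end{proof}

It remains to take one coefficient.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand both sides of Theorem \ref{thm:kernel} in the power sums of $Y$ and compare the coefficients of $p_n[Y]$. The coefficient of $p_n$ in $e_n$ is $(-1)^{n-1}/n$. So \eqref{eq:K} and Lemma \ref{lem:llt}(c) give
$$
\frac{(-1)^{n-1}\nabla p_n}{n(1-q^n)(1-t^n)}=\frac{1}{n(1-q)}\sum_R \frac{\wt(R)\,\Pi(R)}{\aut(R)}.
$$
Multiplying by $n(1-q^n)(1-t^n)$ and applying Theorem \ref{thm:count}, we obtain
\[
(-1)^{n-1}\nabla p_n=\Sq_n=\sum_P t^{\area(P)}q^{\dinv(P)}Q_{\ides(P)}. \qedhere
\]
\end{proof}


\end{document}
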